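# Electric-field suppression of transport in an interacting chain with arbitrarily long-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interacting fermions with hopping $\sim1/r^\sigma$ in an electric field and an arbitrary bounded potential. We prove that for every $\sigma>0$ and every nonzero static field, the net number of particles crossing any cut in time $t$ is at most of order $\sqrt t$. This holds in every state and for every system size. At infinite temperature the root-mean-square transfer is at most of order $t^{1/4}$, and normal diffusion is excluded. The threshold is exact: at $\sigma=0$ the transfer after half a Bloch period diverges with the system size. For a square-wave field we prove, again for all $\sigma>0$, that transport is at most ballistic, and that at the dynamical localization points the imbalance survives for a time at least proportional to the drive frequency.

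## I. Introduction

The most basic signature of many-body localization (MBL) is the absence of transport in an interacting system. Refs. [1,2] proposed that an electric field, aided by a weak additional potential, can produce it without strong disorder. Signatures of this Stark MBL were later seen with trapped ions, whose couplings are long-ranged [3].

Bhakuni and Sharma [4] asked whether Stark MBL survives a hopping amplitude $1/r^\sigma$. Their numerics, for $L\le20$ sites and $\sigma\ge1$, indicate that the range of the hopping hardly matters, for both static and square-wave fields. True localization in large systems has since been put in doubt [5,6], and density waves in tilted lattices are expected to relax slowly, at a rate proportional to $q^4$ [7,8]. This raises the question of what suppression of transport does hold in the thermodynamic limit, and for which $\sigma$.

Existing rigorous results do not answer it. For one particle, Aloisio [9], extending work of Sun and Wang, proved power-law localization for summable hopping. For a fixed number of interacting particles with nearest-neighbor hopping, De Roeck *et al.* [10] proved pure point spectrum. Shang, Kim and Kuwahara [11] obtained confinement bounds for finite-range hopping, with constants that depend on the particle number. At finite density, Nandy *et al.* [8] bounded the change of the total dipole moment of a short-range chain, which is a single global constraint. Bounds that make no use of the field are ballistic at best [12,13], and long-range hopping can produce super-ballistic equilibration [13].

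The findings of this paper are as follows.

1. For every $\sigma>0$ and every nonzero static field, a density profile on the length scale $\ell$ is frozen for times $t\ll\ell^2$. The bound holds in operator norm and uniformly in $L$. To our knowledge it is new even for nearest-neighbor hopping.
2. At infinite temperature the diffusion constant vanishes.
3. The condition $\sigma>0$ is sharp. The insensitivity to range reported in Ref. [4] thus extends, for these transport bounds, through the whole non-summable regime $0<\sigma\le1$.
4. Under a square-wave drive a ballistic bound survives, and the imbalance is long-lived at the dynamical localization points.

These are theorems about transport. They do not establish an MBL phase.

The physical idea, that moving charge along a tilt requires energy to be carried away, comes from Refs. [7,8]. Smooth test functions are a standard tool for transport bounds [12], and off-resonant terms are removed in the manner of Schrieffer and Wolff. The new step is a local approximate conservation law that remains controlled when the hopping is not summable.

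Section II defines the model and the quantifiers. Section III treats the static field and Sec. IV the square wave. Section V summarizes, and two appendices contain the single-particle proofs.

## II. Model Hamiltonian and quantifiers

We take the model of Ref. [4] on an open chain of $L\ge2$ sites:

$$
\begin{aligned}
H={}&-\sum_{x<y}\frac{J}{|x-y|^\sigma}(c_x^\dagger c_y+\mathrm{h.c.})+\sum_x\big(\mathcal F(t)\,x-h_x\big)\big(n_x-\tfrac12\big)\\
&+V\sum_{x<L}\big(n_x-\tfrac12\big)\big(n_{x+1}-\tfrac12\big).
\end{aligned}\tag{1}
$$

Here $J>0$, and the potential is arbitrary subject to $|h_x|\le h$. This includes the slowly varying and quasi-periodic potentials of Ref. [4]. For a static field $\mathcal F=F\neq0$ we have, up to a constant,

$$
H=\sum_{x,y}(Fx\,\delta_{xy}+K_{xy})c_x^\dagger c_y+W,\qquad W=\sum_{x<L}W_x,\qquad W_x=Vn_xn_{x+1}.
$$

Write $\langle r\rangle=1+|r|$ and fix $0<s\le1$. We use only that $K$ is real and symmetric, and that

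$$
|K_{xy}|\le\frac{\Lambda}{\langle x-y\rangle^{s}},\qquad |K_{x+1,y}-K_{xy}|\le\frac{\Lambda}{\langle x-y\rangle^{1+s}},\qquad |V|\le\Lambda. \tag{2}
$$

The model (1) satisfies (2) for every $\sigma\in[s,\infty]$ with $\Lambda=18(J+h+|V|)$, since $r^{-\sigma}-(r+1)^{-\sigma}\le2r^{-1-s}$ for $r\ge1$.

Set $\varepsilon=\Lambda/|F|$. It need not be small. Throughout, $C$ denotes constants that depend only on $s$ and on an arbitrary upper bound for $\varepsilon$.

We often use the convolution bound

$$
\sum_{e\in\mathbb Z}\langle e\rangle^{-\gamma}\langle d-e\rangle^{-\gamma'}\le C\langle d\rangle^{-\gamma'},\qquad \gamma>1,\quad 0\le\gamma'\le\gamma. \tag{3}
$$

The terms with $|d-e|\ge|d|/2$ clearly obey it. The others sum to at most $C\langle d\rangle^{-\gamma}\sum_{|i|\le|d|}\langle i\rangle^{-\gamma'}$, which also obeys it.

### A. Static input: Wannier–Stark orbitals

Let $X$ be the single-particle position operator.

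**Lemma 1.** The matrix $X+K/F$ has a real orthonormal eigenbasis $\psi_1,\dots,\psi_L$, with eigenvalues $E_m$, such that

$$
\begin{aligned}
|E_m-m|&\le C\varepsilon,\\
|\psi_m(x)|&\le C\varepsilon\langle x-m\rangle^{-1-s}&&(m\ne x),\\
|\eta_m(x)|&\le C\varepsilon\langle x-m\rangle^{-2-s}&&(m\ne x,x+1),
\end{aligned}
$$

where $\eta_m(x)=\psi_m(x+1)-\psi_m(x)$.

The proof is in Appendix A. We write $a_m=\sum_x\psi_m(x)c_x$ and $\tilde n_m=a_m^\dagger a_m$.

### B. Dynamical measures: density profiles

For a real sequence $f$ on the chain, let $N_f=\sum_xf_xn_x$, and let $N_f(t)$ be its Heisenberg evolution. A step $f$ gives the number $N_{>b}$ of particles to the right of site $b$. The choice $f_x=2(-1)^x/L$ gives the imbalance $\mathcal I$ at half filling.

With $\langle O\rangle_\infty=2^{-L}\operatorname{Tr}O$, we measure operators in two ways:

$$
\|O\|_{(1)}=\|O\|,\qquad \|O\|_{(2)}^2=\langle O^\dagger O\rangle_\infty-|\langle O\rangle_\infty|^2 .
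$$

The first is the operator norm and controls every state. The second is the infinite-temperature fluctuation. Both are invariant under time evolution.

Let $\nabla f_x=f_{x+1}-f_x$, let $\|\cdot\|_p$ be the $\ell^p$ norm, and define

$$
D_1(f)=\|\nabla f\|_1,\qquad D_2(f)^2=\sum_{x,y}\frac{(f_x-f_y)^2}{\langle x-y\rangle^{2+2s}}.
$$

Note that $\|\nabla f\|_p\le CD_p(f)$ for $p=1,2$. The next lemma, also proved in Appendix A, compares sites with orbitals.

**Lemma 2.** For $p=1,2$, we have $\big\|N_f-\sum_mf_m\tilde n_m\big\|_{(p)}\le C\varepsilon D_p(f)$.

## III. Static electric field

**Theorem 1.** Assume (2) and $F\ne0$. For all $L$, $f$ and $t$, and for $p=1,2$,

$$
\|N_f(t)-N_f\|_{(p)}\le C\varepsilon D_p(f)+C\varepsilon^2|Vt|\,\|\nabla^2f\|_p. \tag{4}
$$

The essential point is that the growing term contains the *second* difference of $f$.

### A. Mechanism in the short-range limit ($\sigma\to\infty$)

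Write $H=F\sum_xxn_x+\sum_xH_x$, where $H_x$ acts on sites $x,x+1$ and conserves particle number. Let $g=\nabla f$. Any function is affine on two sites, so $[N_f,H_x]=g_x[\sum_yyn_y,H_x]$. It follows that

$$
\Big[H,\;N_f+\frac1F\sum_xg_xH_x\Big]=\frac1F\sum_x(g_{x+1}-g_x)[H_x,H_{x+1}].
$$

A profile dressed with the local energy thus changes only through its curvature.

A hop of length $r$ would enter this computation with an error of order $r^2\nabla^2f$. Summing these errors term by term requires $\sigma>3$. To reach all $\sigma>0$ we pass to the orbitals, use fermionic antisymmetry, and remove the off-resonant terms twice.

### B. Proof for long-range hopping

Dividing $H$ by $F$ and rescaling time, we may set $F=1$. Then $|V|\le\varepsilon$ and

$$
H=P+Y,\qquad P=\sum_mm\,\tilde n_m,\qquad Y=\sum_m(E_m-m)\tilde n_m+W.
$$

**Step 1: words.** A *word* $\beta$ is an ordered list of at most eight creation and annihilation symbols, equal in number, each carrying an integer offset. Let $M_{\beta,x}$ be the corresponding product of operators $a^\dagger_{x+\text{offset}}$ and $a_{x+\text{offset}}$. Terms with an index outside the chain are always omitted.

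Let $d(\beta)$ be the sum of the creation offsets minus the sum of the annihilation offsets. Then $[P,M_{\beta,x}]=d(\beta)M_{\beta,x}$.

The *weight* of an expansion $R_x=\sum_\beta\lambda_\beta(x)M_{\beta,x}$ is $\sum_\beta\sup_x|\lambda_\beta(x)|$. For any sequence $u$,

$$
\Big\|\sum_xu_xR_x\Big\|_{(p)}\le C\|u\|_p\times\text{weight}. \tag{5}
$$

By the triangle inequality it suffices to check this for a single word. For $p=1$ it follows from $\|M_{\beta,x}\|\le1$. For $p=2$, the operators $M_{\beta,x}$ and $M_{\beta,x'}$ are uncorrelated at infinite temperature unless they share an orbital. That happens for at most 64 values of $x-x'$.

**Step 2: off-resonant words.** Let $\beta$ have length at most six. We claim that $[Y,M_{\beta,x}]$ has an expansion in words at most two symbols longer, and that for each integer $e$,

$$
\text{the words with }d=d(\beta)+e\text{ have total weight at most }C\varepsilon\langle e\rangle^{-1-s}. \tag{6}
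$$

The first term of $Y$ reproduces $\beta$ with a coefficient of size at most $C\varepsilon$. For $W$, apply the Leibniz rule together with

$$
[W,a_m]=-V\sum_y\psi_m(y)(n_{y-1}+n_{y+1})c_y
$$

and its adjoint. Put $y=m+i_0$ and expand the right side in products $a^\dagger_{y+i_1}a_{y+i_2}a_{y+i_3}$. By Lemma 1 the coefficients are at most $C|V|\prod_{l=0}^3\langle i_l\rangle^{-1-s}$. The shift in $d$ is $e=i_1-i_0-i_2-i_3$. Summing at fixed $e$ with (3) proves (6).

Now let $\alpha$ have length four and $d=d(\alpha)\ne0$. Then

$$
M_{\alpha,x}=[H,G_{\alpha,x}]+Z_{\alpha,x},\qquad \operatorname{weight}(G_\alpha)\le\frac C{|d|},\qquad \operatorname{weight}(Z_\alpha)\le\frac{C\varepsilon}{d^2}. \tag{7}
$$

To see this, use the identity $M=d(M)^{-1}([H,M]-[Y,M])$ first for $M_{\alpha,x}$. Use it again for each word of $[Y,M_{\alpha,x}]$ with $d+e\ne0$, and leave the words with $d+e=0$ unchanged. Collect the commutators with $H$ into $G$ and everything else into $Z$. By (6) and (3), $G$ has the stated weight, and $Z$ has weight at most

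$$
\frac{C\varepsilon}{|d|}\sum_e\langle e\rangle^{-1-s}\langle d+e\rangle^{-1}\le\frac{C\varepsilon}{d^2}.
$$

**Step 3: the interaction.** Since $c_x^2=0$, we have $c_{x+1}c_x=(c_{x+1}-c_x)c_x$. Therefore $W_x=\sum_\alpha w_\alpha(x)M_{\alpha,x}$, where $\alpha=(j,j',k',k)$ and

$$
M_{\alpha,x}=a^\dagger_{x+j}a^\dagger_{x+j'}a_{x+k'}a_{x+k},\qquad
w_\alpha(x)=V\psi_{x+j}(x)\,\eta_{x+j'}(x)\,\eta_{x+k'}(x)\,\psi_{x+k}(x).
$$

Only $j\ne j'$ and $k\ne k'$ contribute, and $d=j+j'-k-k'$. Two of the four factors are differences $\eta$, which decay faster than $\psi$ by one power.

Let $o(\alpha)$ be the number of offsets outside $\{0,1\}$. Lemma 1 gives

$$
|w_\alpha(x)|\le C|V|\varepsilon^{o(\alpha)}\mu_\alpha,\qquad \mu_\alpha=(\langle j\rangle\langle k\rangle)^{-1-s}(\langle j'\rangle\langle k'\rangle)^{-2-s}. \tag{8}
$$

If $o=0$, the word is $\pm\tilde n_x\tilde n_{x+1}$. If $o=1$, one pair of offsets is $\{0,1\}$ and the other pair cannot sum to 1, so $d\ne0$.

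**Step 4: an approximate integral of motion.** Let $g=\nabla f$, extended by $g_L=g_{L-1}$, and put $\tilde f_m=f_m+g_m(E_m-m)$. For a sequence $u$, write

$$
\delta u=u_{x+j}+u_{x+j'}-u_{x+k}-u_{x+k'}.
$$

Define $\rho_\alpha(x)=\delta\tilde f-g_x\,\delta E$. It vanishes when $o(\alpha)=0$.

All the $W_x$ commute with $W$, so $[H,W_x]=\sum_\alpha w_\alpha\,\delta E\,M_{\alpha,x}$. Also $[H,\sum_m\tilde f_m\tilde n_m]=-\sum_{x,\alpha}w_\alpha\,\delta\tilde f\,M_{\alpha,x}$. Hence, by (7), the operator

$$
Q=\sum_m\tilde f_m\tilde n_m+\sum_xg_xW_x+\sum_x\sum_{\alpha:\,d\ne0}w_\alpha\rho_\alpha G_{\alpha,x}
$$

satisfies exactly

$$
[H,Q]=-\sum_x\sum_{\alpha:\,d=0}w_\alpha\rho_\alpha M_{\alpha,x}-\sum_x\sum_{\alpha:\,d\ne0}w_\alpha\rho_\alpha Z_{\alpha,x}. \tag{9}
$$

**Step 5: estimates.** Set

$$
\kappa_\alpha=\langle j-k\rangle+\langle j'-k'\rangle,\qquad r_\alpha=\langle j\rangle+\langle j'\rangle+\langle k\rangle+\langle k'\rangle.
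$$

Because $j-k=d-j'+k'$, we have $\kappa_\alpha\le2\langle d\rangle\langle j'\rangle\langle k'\rangle$. We need two bounds on $\rho_\alpha$ as a function of $x$:

$$
\|\rho_\alpha\|_p\le C\kappa_\alpha\|\nabla f\|_p,\qquad \|\rho_\alpha\|_p\le C\kappa_\alpha r_\alpha\|\nabla^2f\|_p. \tag{10}
$$

The first follows by telescoping $f_{x+j}-f_{x+k}$ and $f_{x+j'}-f_{x+k'}$, using $|E_m-m|\le C$ and $|\delta E|\le C\kappa_\alpha$.

For the second, note that $\rho_\alpha(x)=\delta u$ with

$$
u_m=(f_m-g_xm)+(g_m-g_x)(E_m-m).
$$

The first bracket has increments $g_m-g_x$. For $|m-x|\le r_\alpha$ these are bounded by $\sum_{|i|\le r_\alpha}|\nabla g_{x+i}|$. So $|\rho_\alpha(x)|$ is at most $C\kappa_\alpha$ times this sum, and taking the $\ell^p$ norm gives the claim.

Lemma 2, Eqs. (5), (7) and (8), and the first bound in (10) now give

$$
\|Q-N_f\|_{(p)}\le C\varepsilon D_p(f)+C|V|\,\|\nabla f\|_p\sum_\alpha\mu_\alpha\langle j'\rangle\langle k'\rangle\le C\varepsilon D_p(f). \tag{11}
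$$

In (9), every nonzero term carries a factor $\varepsilon^2$. For $d=0$ this is because $o\ge2$. For $d\ne0$, one factor comes from $o\ge1$ and one from $Z$. The second bound in (10) then yields

$$
\|[H,Q]\|_{(p)}\le C|V|\varepsilon^2\|\nabla^2f\|_p\,\Sigma,\qquad \Sigma=\sum_\alpha\frac{\mu_\alpha\kappa_\alpha r_\alpha}{\langle d\rangle^2}.
$$

It remains to show that $\Sigma$ is finite. By the bound on $\kappa_\alpha$,

$$
\Sigma\le2\sum_{j,j',k,k'\in\mathbb Z}\frac{r_\alpha}{\langle d\rangle\,(\langle j\rangle\langle j'\rangle\langle k\rangle\langle k'\rangle)^{1+s}}.
$$

The four terms of $r_\alpha$ contribute equally. Keep the term $\langle j\rangle$, and sum over $j',k,k'$ using (3) three times with $\gamma'=1$. This replaces $\langle d\rangle^{-1}$ by $C\langle j\rangle^{-1}$, so

$$
\Sigma\le C\sum_j\langle j\rangle^{-1-s}<\infty. \tag{12}
$$

Finally,

$$
\|N_f(t)-N_f\|_{(p)}\le2\|Q-N_f\|_{(p)}+|t|\,\|[H,Q]\|_{(p)}.
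$$

The product $Vt$ is unchanged when the units are restored, which proves (4). ∎

### C. Particle transfer, imbalance and absence of diffusion

*Coarse-grained density.* Take $f_x=\chi(x/\ell)$ with $\chi$ smooth and compactly supported. By (4), the density $N_f/\ell$ changes by at most a $\chi$-dependent constant times $\varepsilon/\ell+\varepsilon^2|Vt|/\ell^2$, in any state. Profiles are therefore frozen for $t\ll\ell^2$.

*Transfer across a cut.* For every $b$,

$$
\|N_{>b}(t)-N_{>b}\|\le C\varepsilon\big(1+|Vt|^{1/2}\big), \tag{13}
$$

$$
\big\langle(N_{>b}(t)-N_{>b})^2\big\rangle_\infty\le C\big(\varepsilon^2+\varepsilon|Vt|^{1/2}\big). \tag{14}
$$

To prove these, take $f_x=\chi((x-b)/\ell)$, where $\chi$ is a fixed smooth function that rises monotonically from 0 to 1 on $[0,1]$ and $\ell$ is a positive integer. Then $D_1(f)\le1$. Also $D_2(f)\le C$, because $\sum_x(f_{x+r}-f_x)^2\le|r|$. Moreover,

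$$
\|\nabla^2f\|_p\le C\ell^{1/p-2},\qquad \|N_f-N_{>b}\|_{(p)}\le(\ell-1)^{1/p}.
$$

Put $\tau=\varepsilon^2|Vt|$ and choose $\ell=\max(1,\lceil\sqrt\tau\,\rceil)$. Theorem 1 gives $\|N_{>b}(t)-N_{>b}\|_{(p)}\le C(\varepsilon+\tau^{1/(2p)})$. The cases $p=1,2$ are (13) and (14).

*Imbalance.* The choice $f_x=2(-1)^x/L$ gives

$$
\|\mathcal I(t)-\mathcal I\|\le C(\varepsilon+\varepsilon^2|Vt|). \tag{15}
$$

At strong field, every initial state therefore keeps its imbalance for $t\ll F^2/(\Lambda^2|V|)$, whatever the system size.

*Structure factor.* Let $f_x=\cos q(x-\frac12)$ with $q=\pi n/L$ and integer $1\le n<L$. Define

$$
S(q,t)=\frac{\langle N_f(t)N_f\rangle_\infty}{\langle N_f^2\rangle_\infty}.
$$

Here $\langle N_f^2\rangle_\infty=L/8$ and $\|\nabla^2f\|_2^2\le Lq^4$. Since $(f_x-f_y)^2\le2q|x-y|$, we also have $D_2(f)^2\le CLq$. The identity $\|N_f(t)-N_f\|_{(2)}^2=2(1-S)\langle N_f^2\rangle_\infty$ then gives

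$$
0\le1-S(q,t)\le C\big(\varepsilon^2q+\varepsilon^4V^2q^4t^2\big). \tag{16}
$$

Normal diffusion with constant $D$ would mean that $S(q,u/q^2)\to e^{-Du}$ as $L\to\infty$ and then $q\to0$. Equation (16) would force $1-e^{-Du}\le C\varepsilon^4V^2u^2$ for all $u>0$. Letting $u\to0$ shows that $D=0$.

*The threshold.* The sum (12) converges precisely for $s>0$. This reflects a real change in behavior.

**Theorem 2.** Let $\sigma=0$, $V=h=0$ and $F\neq0$. Start with the left half of an even chain filled and the right half empty. The mean number of particles in the right half at time $t=\pi/|F|$ tends to infinity as $L\to\infty$.

The proof is in Appendix B. A size-independent bound such as (13) thus holds for every $\sigma>0$ and fails at $\sigma=0$.

## IV. Time-periodic electric field

Now let $\mathcal F(t)=F+A\,\mathrm{sgn}(\sin\omega t)$, and assume that both values $F_\pm=F\pm A$ are nonzero. In this section $\varepsilon=\Lambda/\min|F_\pm|$ and $t\ge0$.

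A square wave is known to localize a free particle for hopping of any range at special parameter values [14]. The dynamical localization points of Ref. [4] are those at which $F_+$ and $F_-$ are both nonzero even multiples of $\omega$.

**Theorem 3.** Assume (2). For every $L$ and $b$,

$$
\|N_{>b}(t)-N_{>b}\|\le C\varepsilon(1+\omega t)+C\varepsilon^2|V|t. \tag{17}
$$

At the dynamical localization points $\varepsilon\le\Lambda/(2\omega)$, and

$$
\|\mathcal I(t)-\mathcal I\|\le C\varepsilon(1+\Lambda t). \tag{18}
$$

*Proof.* For unitaries $U_1,U_2$, the change of an operator under $U_2U_1$ is at most, in norm, the sum of its changes under $U_1$ and under $U_2$. Applying Theorem 1 with a sharp step $f$ to each interval of constant field gives (17).

For (18), let $f_x=(-1)^x$ and consider a half period $T=\pi/\omega$ with field $F_*\in\{F_+,F_-\}$. In the orbitals of that field, and in physical units, $H=F_*P+Y$. Since $P$ has integer spectrum and $F_*T\in2\pi\mathbb Z$, we have $e^{iF_*PT}=1$. Differentiating in $u$ the conjugation of $N_f$ by $e^{iHu}e^{-iF_*Pu}$ gives

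$$
\|e^{iHT}N_fe^{-iHT}-N_f\|\le T\sup_u\big\|[Y,\,e^{-iF_*Pu}N_fe^{iF_*Pu}]\big\|.
$$

Write $N_f=\sum_mf_m\tilde n_m+\sum_{m,m'}B_{mm'}a_m^\dagger a_{m'}$, where

$$
B_{mm'}=\sum_x\psi_m(x)\psi_{m'}(x)(f_x-f_{m'}).
$$

The term $x=m'$ vanishes, so Lemma 1 and (3) give $|B_{mm'}|\le C\varepsilon\langle m-m'\rangle^{-1-s}$. The conjugation only attaches phases to these coefficients. By (6), the commutator of this part with $Y$ has weight at most $C\Lambda\varepsilon$.

The part $\sum_mf_m\tilde n_m$ is unchanged by the conjugation and commutes with the words having $o=0$. By (8), its commutator with $Y$ has weight at most $C|V|\varepsilon$.

By (5), each complete half period therefore changes $\mathcal I$ by at most $C\Lambda\varepsilon T$. The last, incomplete half period is covered by (15). ∎

At high frequency the imbalance thus persists for $t\ll\omega/\Lambda^2$, for every $\sigma>0$. The linear growth in (17) is what one expects when a resonant drive opens a dispersive band, as in the coherent destruction of localization found in Ref. [4].

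## V. Summary and conclusions

We have shown that a static electric field of any strength restricts particle transport in the interacting chain (1) for every hopping exponent $\sigma>0$. The transfer across a cut grows at most as $\sqrt t$ in any state, and the infinite-temperature diffusion constant vanishes. The bounds are uniform in the system size, the filling and the potential. For any fixed $s>0$ they are also uniform in $\sigma\in[s,\infty]$, while at $\sigma=0$ no size-independent bound on the transfer exists. Under a square-wave drive, transport remains at most ballistic, and the imbalance is long-lived at the dynamical localization points.

We do not claim that the time exponents are optimal. The hydrodynamics of Refs. [7,8] predicts a relaxation time of order $\ell^4$, whereas we prove a lower bound of order $\ell^2$. The proof also uses fermionic antisymmetry and does not cover the long-range spin chains of Ref. [3].

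## Appendix A: Proofs of Lemmas 1 and 2

We set $F=1$.

*Lemma 1.* Let $(X+K)\psi=E\psi$ with $\psi$ normalized. Put $\gamma=1+s/2$ and

$$
\Gamma=\max_x\langle x-E\rangle^\gamma|\psi(x)|.
$$

Use (2) and (3), rounding $E$ to an integer at the cost of a constant. This gives

$$
|x-E|\,|\psi(x)|=|(K\psi)(x)|\le C\varepsilon\Gamma\langle x-E\rangle^{-s}.
$$

If the maximizing site has $|x-E|\ge1$, it follows that $\Gamma\le C\varepsilon\Gamma\langle x-E\rangle^{-s/2}$. The maximizing site therefore lies within distance $C$ of $E$. Since $|\psi(x)|\le1$, we get $\Gamma\le C$.

In particular $\|\psi\|_1\le C$, and so $|\psi^TK\psi|\le C\varepsilon$. The same bounds hold for eigenvectors of $X+\lambda K$ with $0\le\lambda\le1$. Follow the analytic eigenvalue branch that starts at $m$ when $\lambda=0$. The Hellmann–Feynman formula gives $|E_m-m|\le C\varepsilon$. Hence $|\psi_m(x)|\le C\langle x-m\rangle^{-\gamma}$.

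The eigenvalue equation can be written as

$$
(m-x)\psi_m(x)=(K\psi_m)(x)-(E_m-m)\psi_m(x).
$$

The right side is at most $C\varepsilon\langle x-m\rangle^{-s}$, which proves the bound on $\psi_m$. Subtracting the equations at $x+1$ and $x$ gives

$$
(m-x)\eta_m(x)=\psi_m(x+1)+\sum_y(K_{x+1,y}-K_{xy})\psi_m(y)-(E_m-m)\eta_m(x).
$$

For $m\ne x,x+1$, each term on the right is at most $C\varepsilon\langle x-m\rangle^{-1-s}$, by (2) and (3). This proves the bound on $\eta_m$. ∎

*Lemma 2.* Let $\Psi_{xm}=\psi_m(x)$, and regard $f$ as a diagonal matrix. The operator to be bounded is $\sum_{x,y}\Delta_{xy}c_x^\dagger c_y$, with $\Delta=(f\Psi-\Psi f)\Psi^T$.

For $p=2$, its squared fluctuation is

$$
\tfrac14\operatorname{tr}\Delta^2=\tfrac14\sum_{x,m}\psi_m(x)^2(f_x-f_m)^2\le C\varepsilon^2D_2(f)^2.
$$

For $p=1$, its norm is at most the trace norm of $\Delta$. Any $f$ is a constant plus a combination of unit steps with coefficients $\nabla f_b$, and a constant gives $\Delta=0$. It therefore suffices to show, for each $b$, that the two off-diagonal blocks of $\Psi$ across the cut at $b$ have trace norm at most $C\varepsilon$.

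Consider the block $x\le b<m$, and let $v_x$ be its rows. Summation by parts writes it as a sum of rank-one matrices,

$$
\mathbf 1_{[1,b]}\,v_1+\sum_{y<b}\mathbf 1_{[y+1,b]}\,(v_{y+1}-v_y),
$$

where $\mathbf 1_I$ is the indicator column vector of $I$. Lemma 1 gives

$$
\|v_1\|_2\le C\varepsilon\, b^{-1/2-s},\qquad \|v_{y+1}-v_y\|_2\le C\varepsilon(b-y)^{-3/2-s}.
$$

The trace norm is thus at most $C\varepsilon\big(b^{-s}+\sum_{r\ge1}r^{-1-s}\big)\le C\varepsilon$. The other block is treated in the same way, starting from the row $x=L$. ∎

## Appendix B: All-to-all limit ($\sigma=0$)

We prove Theorem 2. Rescale so that $F=1$; then $J$ is a nonzero real number and $t=\pm\pi$. Label the sites by $-n<x\le n$. Up to a constant, the single-particle Hamiltonian is $h_n=X-J\mathbf 1\mathbf 1^T$, where $\mathbf 1$ is the all-ones vector.

Choose $\theta\in(0,1)$ with $\pi J\cot\pi\theta=-1$, and set

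$$
\xi_m(x)=\frac{\sin\pi\theta}{\pi(x-m-\theta)},\qquad m\in\mathbb Z.
$$

Up to a phase, these are the Fourier coefficients of $e^{i(m+\theta)k}$ on $[0,2\pi)$. They therefore form an orthonormal basis of $\ell^2(\mathbb Z)$. Restricting $\xi_m$ to the chain, we find

$$
(h_n-m-\theta)\xi_m=\frac{\sin\pi\theta}{\pi}\Big(1-J\sum_{-n<x\le n}\frac1{x-m-\theta}\Big)\mathbf 1 .
$$

For fixed $m$ the sum equals $-\pi\cot\pi\theta+O(1/n)=1/J+O(1/n)$. The right side thus has norm $O(n^{-1/2})$. It follows that $e^{-ih_nt}$, extended by zero outside the chain, converges strongly to

$$
U=\sum_me^{-i(m+\theta)t}\xi_m\xi_m^T.
$$

Take $t=\pm\pi$. Partial fractions and the identity $\sum_j(-1)^j/(\theta-j)=\pi/\sin\pi\theta$ give

$$
|U_{xy}|=\frac{2\sin\pi\theta}{\pi|x-y|}\qquad\text{for odd }x-y.
$$

The mean number of transferred particles is $\sum_{y\le0<x}|(e^{-ih_nt})_{xy}|^2$. There are $r$ pairs $y\le0<x$ at distance $r$. By Fatou's lemma, the lower limit of this number as $n\to\infty$ is at least

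$$
\frac{4\sin^2\pi\theta}{\pi^2}\sum_{r\ \mathrm{odd}}\frac1r=\infty .\qquad ∎
$$

## References

[1] M. Schulz, C. A. Hooley, R. Moessner and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019).

[2] E. van Nieuwenburg, Y. Baum and G. Refael, Proc. Natl. Acad. Sci. USA **116**, 9269 (2019).

[3] W. Morong *et al.*, Nature **599**, 393 (2021).

[4] D. S. Bhakuni and A. Sharma, *Stability of electric-field-driven MBL in an interacting long range hopping model*, arXiv:2008.13713.

[5] G. Zisling, D. M. Kennes and Y. Bar Lev, Phys. Rev. B **105**, L140201 (2022).

[6] B. Kloss, J. C. Halimeh, A. Lazarides and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023).

[7] E. Guardado-Sanchez *et al.*, Phys. Rev. X **10**, 011042 (2020).

[8] S. Nandy, J. Herbrych, Z. Lenarčič, A. Głódkowski, P. Prelovšek and M. Mierzejewski, Phys. Rev. B **109**, 115120 (2024).

[9] M. Aloisio, arXiv:2501.02692, and references therein.

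[10] W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, arXiv:2602.23352.

[11] C. Shang, D. Kim and T. Kuwahara, arXiv:2612.05813.

[12] J. Faupin, M. Lemm and I. M. Sigal, arXiv:2110.04313; T. Van Vu, T. Kuwahara and K. Saito, arXiv:2307.01059.

[13] H. Li and M. Lemm, arXiv:2611.27650.

[14] M. M. Dignam and C. M. de Sterke, Phys. Rev. Lett. **88**, 046806 (2002).
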